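\documentclass[reqno]{amsart}

\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\def\ZZ{\mathbb{Z}} \def\QQ{\mathbb{Q}} \def\FF{\mathbb{F}}
\def\Disc{\mathrm{Disc}} \def\Res{\mathrm{Res}} \def\Tor{\mathrm{Tor}}
\def\Jac{\mathrm{Jac}} \def\Frac{\mathrm{Frac}}
\def\Dc{\mathcal{D}} \def\Oc{\mathcal{O}} \def\pp{\mathfrak{P}}
\def\qq{\mathfrak{q}} \def\sfr{\mathfrak{s}} \def\nn{\mathfrak{n}}

\title[The irreducibility of the discriminant]{A linear algebra approach to the irreducibility of the discriminant of homogeneous polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper gives a short proof of the theorems of Bus\'e and Jouanolou on the discriminant of $n-1$ forms, and of a single form, in $n$ variables. Over a domain, the generic discriminant is a prime generator of the ideal of inertia forms of degree zero, except in characteristic two and even dimension, where it is the square of such a generator. Both cases follow from one argument: the Poisson formula turns the discriminant into a determinant, and the exponent is a corank of the corresponding matrix.
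\end{abstract}

\maketitle

\section{Introduction}

The discriminant of a system of forms is a polynomial with integer coefficients, so it can be factored over any field. The example $b^2-4ac$ shows that the outcome depends on the characteristic. Bus\'e and Jouanolou \cite[Theorems 3.23, 3.24 and 4.26]{BJ} settled the question for $c$ generic forms in $n$ variables, not all linear, when $c=n-1$ or $c=1$. Let $\pp$ be the ideal obtained by eliminating the variables from the equations of the singular locus, and let the ground ring $k$ be a domain. They prove that the discriminant is a prime generator of $\pp$, unless $2=0$ in $k$ and the dimension $n-1-c$ is even, in which case it is the square of a prime generator of $\pp$. For $c=n-1$ they also prove that it generates $\pp$ over every ring in which $2$ is a nonzero divisor.

\medskip

Several proofs of such statements are available. The one in \cite{BJ} treats the two cases separately. It uses two formulas of Mertens for $c=n-1$, and Koszul homology, Zariski's reduced resultant and a module of differentials for $c=1$. For hypersurfaces, Demazure \cite[Proposition 14]{Dem} obtained irreducibility modulo the primes that do not divide $d(d-1)$, where $d$ is the degree. Saito \cite[Proposition 2.12 and Theorem 4.2]{Sai} dealt with all primes, by means of Katz's theory of dual varieties \cite{Katz} and, for the square in characteristic two, of $\ell$-adic cohomology. Benoist \cite[Th\'eor\`eme 1.7]{Ben} determined the reduction modulo $p$ for every $c$, by computing in each characteristic the degree of the dual of a toric variety. More recently, Poonen and Stoll \cite[\S 5]{PS} gave an elementary proof that the singular scheme of a general singular hypersurface has length $1$ or $2$.

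\medskip

It is easy to see that the discriminant is a power $P^r$ of a prime; the work lies in finding $r$. The purpose of this paper is to do so by linear algebra. In an affine chart the singular locus is defined by $n$ equations. With a suitable ordering of these, the Poisson formula applies in every characteristic and expresses their resultant as a determinant. The cokernel of the matrix is the coordinate ring of the universal singular locus, which is annihilated by $P$. So every elementary divisor at $P$ is $1$ or $P$, and $r$ is a corank, namely the least length of a singular scheme. One example then bounds $r$ from above, and in characteristic two one tangent vector bounds it from below. No duality theory, degree formula or cohomology is needed. Besides basic commutative algebra, we use only the classical properties of the resultant listed in \S\ref{sec:res}.

Several ingredients are borrowed, and all of them are proved again here. The triangular change of variables in Lemma \ref{lem:B}, the computation of the content in Lemma \ref{lem:D} and the flatness argument in Proposition \ref{prop:base} follow \cite{BJ}. The dimension count in Proposition \ref{prop:hyp} is the Bertini argument of \cite[\S 5]{PS}, which is the earlier work closest to that step. The role of alternating Hessians in characteristic two goes back at least to \cite{Katz}. Lower bounds for the order of a resultant by the number of common zeros are well known; see \cite{Cha,Ghi}. The contribution of this paper is the reduction carried out in Propositions \ref{prop:R} and \ref{prop:power}, which yields the exact exponent in both cases and in all characteristics at once.

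\medskip

Section \ref{sec:prelim} recalls the resultant and proves a lemma on determinants. Section \ref{sec:common} contains the part of the proof that is common to the two cases. The exponent is computed for $c=n-1$ in Section \ref{sec:points} and for $c=1$ in Section \ref{sec:hyp}. The results are Theorems \ref{thm:points} and \ref{thm:hyp}; the second one also extends \cite[Theorem 4.26]{BJ} to ground rings that are not domains.

\medskip

Throughout, a ring means a commutative ring with $1$.

\tableofcontents

\section{Preliminaries}\label{sec:prelim}

Fix $n\geq 2$ and put $m:=n-1$ and $x:=(X_1,\ldots,X_m)$. For a form $g$ in $X_1,\ldots,X_n$ we write $\tilde g:=g(x,1)$, $\bar g:=g(x,0)$ and $\partial_jg:=\partial g/\partial X_j$.

\subsection{The resultant}\label{sec:res}
The resultant of $n$ forms $g_1,\ldots,g_n$ of positive degrees $e_1,\ldots,e_n$ is a universal integer polynomial in their coefficients, normalized by $\Res(X_1^{e_1},\ldots,X_n^{e_n})=1$. In one variable, $\Res(UX_1^e)=U$. We use the following properties; see \cite{J91} or \cite[Chapter 3]{CLO}.

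\begin{itemize}
\item[(R1)] Over an algebraically closed field, the resultant vanishes if and only if the forms have a common zero other than $0$.
\item[(R2)] The resultant is multiplicative in $g_n$ and homogeneous of degree $e_1\cdots e_m$ in its coefficients. It depends only on the class of $g_n$ modulo $(g_1,\ldots,g_m)$. Permuting the forms or the variables changes at most its sign.
\item[(R3)] $\Res(g_1,\ldots,g_m,X_n)=\Res(\bar g_1,\ldots,\bar g_m)$.
\item[(R4)] (Poisson formula, \cite[Proposition 2.7]{J91}.) Let the coefficients lie in a noetherian domain $S$ in which $\rho:=\Res(\bar g_1,\ldots,\bar g_m)$ is a unit. Then $M:=S[x]/(\tilde g_1,\ldots,\tilde g_m)$ is a projective $S$-module of rank $e_1\cdots e_m$, and
$$\Res(g_1,\ldots,g_n)=\rho^{e_n}\det\big(M\xrightarrow{\times\tilde g_n}M\big).$$
\end{itemize}

Property (R4) is often stated over a field only \cite[Chapter 3, Theorem 3.4]{CLO}, and that version implies the one above. Indeed, $M$ is finitely generated because $(\bar g_1,\ldots,\bar g_m)$ contains a power of each variable. It is projective because all its fibers have the same dimension, and the identity can be checked in $\Frac(S)$.

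\subsection{A lemma on determinants}

\begin{lem}\label{lem:det}
Let $S$ be a noetherian UFD and let $\theta$ be an endomorphism of a finitely generated projective $S$-module. Assume that the annihilator $\qq$ of $N:=\mathrm{coker}(\theta)$ is a nonzero prime ideal. Then $\qq=(P)$ is principal and $\det\theta=uP^r$, where $u$ is a unit and $r$ is the least nonzero value of $\dim_K(N\otimes_SK)$ over all morphisms from $S$ to a field $K$.
\end{lem}

\begin{proof}
A prime ideal $\sfr$ contains $\det\theta$ if and only if the fiber of $N$ at $\sfr$ is nonzero, that is, if and only if $\sfr\supset\qq$. So $\qq$ is the radical of $(\det\theta)$, and $\det\theta$ is neither zero nor a unit. Each of its prime factors generates a prime of height one containing $\qq$, hence equal to $\qq$. Thus $\qq=(P)$ and $\det\theta=uP^r$ for some $r\geq1$.

Over the discrete valuation ring $S_\qq$, the map $\theta$ is equivalent to a diagonal matrix whose entries are powers of $P$. As $P$ annihilates $N$, each entry is $1$ or $P$. Therefore $N_\qq\simeq(S_\qq/PS_\qq)^r$, and the value $r$ is attained for $K=S_\qq/PS_\qq$. Now let $S\to K$ have kernel $\sfr$, with $\dim_K(N\otimes_SK)=\ell>0$. By Nakayama's lemma $N_\sfr$ is generated by $\ell$ elements. Since $\sfr\supset\qq$, so is $N_\qq$, and hence $r\leq\ell$.
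\end{proof}

\section{Inertia forms and the discriminant}\label{sec:common}

\subsection{Inertia forms}
Let $k$ be a ring. We consider generic forms $f=(f_1,\ldots,f_c)$ in $X_1,\ldots,X_n$, and we let $A$ be the polynomial ring over $k$ in their coefficients. In each of the two cases we define an ideal $\Dc$ of $C:=A[X_1,\ldots,X_n]$ and an ordered list of $n$ forms in $\Dc$.

\begin{itemize}
\item[(I)] \emph{Finite sets of points.} There are $m$ forms, of degrees $d_1\geq2$ and $d_2,\ldots,d_m\geq1$. Let $J_i$ be $(-1)^{n-i}$ times the minor of their Jacobian matrix obtained by deleting column $i$. Put
$$\Dc:=(f_1,\ldots,f_m,J_1,\ldots,J_n),\qquad (g_1,\ldots,g_n):=(f_1,\ldots,f_m,J_n).$$
\item[(II)] \emph{Hypersurfaces.} There is one form $f=f_1$, of degree $d\geq2$. Put
$$\Dc:=(f,\partial_1f,\ldots,\partial_nf),\qquad (g_1,\ldots,g_n):=(f,\partial_1f,\ldots,\partial_mf).$$
\end{itemize}
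The ideal of \emph{inertia forms of degree zero} is
$$\pp:=\{a\in A \,:\, X_1^\nu a,\ldots,X_n^\nu a\in\Dc\ \text{ for some }\nu\}.$$
Permutations of the variables act on $A$ and preserve $\pp$. We also set
$$B:=A[x]/(\tilde g_1,\ldots,\tilde g_n),\qquad R:=\Res(g_1,\ldots,g_n),\qquad \rho:=\Res(\bar g_1,\ldots,\bar g_m).$$
Note that $\rho$ lies in the $k$-subalgebra $A_0\subset A$ generated by the coefficients of the $\bar f_i$. A left subscript, as in ${}_kA$, indicates the ground ring when necessary.

In case (I), Euler's identity and Cramer's rule give
\begin{equation}\label{eq:euler}
X_iJ_j\equiv X_jJ_i \mod (f_1,\ldots,f_m).
\end{equation}
In case (II), Euler's identity gives $X_n\partial_nf\in(g_1,\ldots,g_n)$. So in both cases $(C/\Dc)_{X_n}\simeq B[X_n^{\pm1}]$, and in particular $\pp\subset\ker(A\to B)$.

\begin{lem}\label{lem:B}
Assume that $k$ is a domain. Then $B$ is a domain, $\pp=\ker(A\to B)$, and $\pp\cap A_0=0$. If $k$ is a field, then $\pp\neq0$.
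\end{lem}

\begin{proof}
Let $A'\subset A$ be generated by the coefficients of the terms of degree at least $2$ of the $\tilde f_i$. The elements $T_i:=\tilde f_i$ and $T_{ij}:=\partial_j\tilde f_i$, $j\leq m$, are obtained from the constant and linear coefficients by a unitriangular change of variables over $A'[x]$. Hence $A[x]$ is the polynomial ring $A'[x][T_i,T_{ij}]$, and
$$B\simeq A'[x][T_{ij}]/(\det(T_{ij}))\ \text{ in case (I)},\qquad B\simeq A'[x]\ \text{ in case (II)}.$$
The generic determinant is irreducible over a field. It remains prime over any domain: its leading coefficient for a monomial order is $\pm1$, so the quotient is a free module and embeds in the quotient taken over the fraction field. Thus $B$ is a domain. If $k$ is a field, then $\dim B=\dim A-1$, so $A\to B$ is not injective.

By this description and by symmetry, each $(C/\Dc)_{X_i}$ is a domain in which no $X_j$ is zero. These rings therefore all embed in $(C/\Dc)_{X_1\cdots X_n}$, and the maps from $A$ to them have the same kernel. This gives $\pp=\ker(A\to B)$.

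Finally, the substitution $\tilde f_i\mapsto\bar f_i$, $x\mapsto0$ kills every $\tilde f_i$, and also every $\partial_j\tilde f_1$ because $\deg f_1\geq2$. It defines a map $B\to A_0$ that is the identity on $A_0$. Hence $\pp\cap A_0=0$.
\end{proof}

\subsection{The resultant as a determinant}
For a specialization of $f$ with coefficients in a field $K$, put
$$\ell(f):=\dim_KK[x]/(\tilde g_1,\ldots,\tilde g_n).$$
This is the length of the singular scheme in the chart $X_n\neq0$. It does not change when $K$ is enlarged.

\begin{defn}
Such a specialization is \emph{admissible} if $\rho(f)\neq0$ and $\ell(f)>0$. For $p$ zero or prime, $r_p$ is the least value of $\ell(f)$ over all admissible specializations in fields of characteristic $p$.
\end{defn}

\begin{prop}\label{prop:R}
Let $k$ be the prime field of characteristic $p$. Then $\rho\neq0$, the ideal $\pp$ is generated by a prime polynomial $P$, and $R=uP^{r_p}$ with $u$ a unit of $A[1/\rho]$. In particular $R\neq0$.
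\end{prop}

\begin{proof}
In case (I), $\rho$ takes the value $1$ at $f_i=X_i^{d_i}$. In case (II), $\rho$ is the coefficient of $X_1^d$ if $n=2$. If $n>2$, it is the polynomial $R$ attached to the generic form $\bar f$ in $n-1$ variables, which is nonzero by induction on $n$.

Put $S:=A[1/\rho]$. By (R4), $R$ is a unit times the determinant of multiplication by $\tilde g_n$ on a finitely generated projective $S$-module. The cokernel is the ring $B[1/\rho]$, whose annihilator is the kernel $\pp S$ of $S\to B[1/\rho]$. By Lemma \ref{lem:B} we have $\rho\notin\pp$, and $\pp S$ is a nonzero prime ideal. Lemma \ref{lem:det} now gives $\pp S=PS$ and $R=uP^{r_p}$. We may take for $P$ a prime of $A$ that does not divide $\rho$, and then $\pp=\pp S\cap A=PA$.
\end{proof}

\subsection{Definition of the discriminant}
As in \cite{BJ}, the discriminant $D=\Disc(f)$ is defined over $\ZZ$ by
\begin{align*}
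\text{(I)}\quad & D\cdot\Res(f_1,\ldots,f_m,X_i)=\Res(f_1,\ldots,f_m,J_i)\quad (1\leq i\leq n),\\
\text{(II)}\quad & d^{a(n,d)}D=\Res(\partial_1f,\ldots,\partial_nf),\qquad a(n,d):=\frac{(d-1)^n-(-1)^n}{d},
\end{align*}
and over any other ring by specialization. Formula (II) also makes sense for $n=1$, where it gives $\Disc(UX_1^d)=U$.

\begin{lem}\label{lem:D}
These formulas define an element $D$ of ${}_\ZZ A$. A permutation of the variables changes at most its sign, and $R=DE$ for some $E\in{}_\ZZ A_0$.
\end{lem}

\begin{proof}
(I) By \eqref{eq:euler} and (R2), the fraction $\Res(f,J_i)/\Res(f,X_i)$ is independent of $i$. Its denominator in lowest terms divides $\Res(f,X_i)$, which by (R3) involves no coefficient of a monomial divisible by $X_i$. As this holds for all $i$, the denominator is an integer. It divides $\Res(f,X_n)=\rho$, which takes the value $1$, so it is $\pm1$. We take $E=\rho$.

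(II) Write $\Delta(f):=\Res(\partial_1f,\ldots,\partial_nf)$. Since $d\cdot f\equiv X_n\partial_nf$ modulo $\partial_1f,\ldots,\partial_mf$, properties (R2) and (R3) give
$$\pm\, d^{(d-1)^{n-1}}R=\Res(\partial_1f,\ldots,\partial_mf,X_n\partial_nf)=\Delta(f)\Delta(\bar f).$$
By Proposition \ref{prop:R}, $R$ is nonzero modulo every prime, so it is primitive. We have $a(n,d)+a(n-1,d)=(d-1)^{n-1}$, and $\Delta(UX_1^d)=d^{a(1,d)}U$. By Gauss's lemma and induction on $n$, the content of $\Delta(f)$ is therefore $d^{a(n,d)}$. We take $E=\pm\Disc(\bar f)$.

In both cases the assertion on permutations follows from (R2).
\end{proof}

\begin{prop}\label{prop:power}
Let $k$ be the prime field of characteristic $p$ and let $\pp=(P)$. Then $D=\gamma P^{r_p}$ with $\gamma\in k^\times$.
\end{prop}

\begin{proof}
We have $DE=R=uP^{r_p}$, and $P$ divides neither $E$ nor $\rho$ because $\pp\cap A_0=0$. So $D=\gamma P^{r_p}$, where $\gamma\in A$ is a unit of $A[1/\rho]$. Thus $\gamma$ divides a power of $\rho$, and it involves no coefficient of a monomial divisible by $X_n$. Permutations of the variables preserve $D$ and $P$ up to scalars, hence also $\gamma$. So the same holds with any $X_i$ in place of $X_n$, and $\gamma$ is a constant.
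\end{proof}

\subsection{Change of the ground ring}

\begin{prop}\label{prop:base}
\leavevmode
\begin{itemize}
\item[\rm(i)] Assume that $r_p=1$ for all $p\neq2$. Then $\pp=(D)$ whenever $2$ is a nonzero divisor in $k$. If moreover $r_2=1$, then $\pp=(D)$ for every ring $k$.
\item[\rm(ii)] Assume that $r_2=2$ and that $k$ is a domain of characteristic $2$. Then $D=P^2$ for a generator $P$ of $\pp$.
\end{itemize}
When $k$ is a domain, the generators in {\rm(i)} and {\rm(ii)} are prime polynomials.
\end{prop}

\begin{proof}
By Proposition \ref{prop:power}, ${}_\ZZ D$ is primitive. So $D$ is nonzero over every domain, and the last assertion follows from Lemma \ref{lem:B}.

(i) The groups ${}_\ZZ A/(D)$ and ${}_\ZZ B$ are torsion-free, hence flat, by Gauss's lemma and Lemma \ref{lem:B}. As $D$ vanishes in ${}_\QQ B$, it vanishes in ${}_\ZZ B$. So it lies in ${}_\ZZ\pp$, and hence in ${}_k\pp$ for every $k$. Since $\pp\subset\ker(A\to B)$, it suffices to prove that
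$$\iota_k:{}_kA/(D)\longrightarrow{}_kB$$
is injective. By Proposition \ref{prop:power}, this is so for $k=\QQ$, hence for $k=\ZZ$, and also for $k=\FF_p$ when $r_p=1$. Let $N$ be the cokernel of $\iota_\ZZ$. Then $\ker\iota_k=\Tor_1^\ZZ(N,k)$ for every $k$, so $N$ has no $p$-torsion when $r_p=1$.

If this applies to all primes, then $N$ is flat and we are done. If it applies to all odd primes, then $N[1/2]$ is flat and $\iota_{k[1/2]}$ is injective. When $2$ is a nonzero divisor in $k$, the flatness of ${}_\ZZ A/(D)$ shows that ${}_kA/(D)$ embeds in ${}_{k[1/2]}A/(D)$. So $\iota_k$ is injective.

(ii) Over $\FF_2$ we have $\gamma=1$, so $D=P^2$ where $P$ generates $\ker(A\to B)$. This kernel commutes with the flat extension $\FF_2\subset k$, and it equals $\pp$ by Lemma \ref{lem:B}.
\end{proof}

It remains to compute the integers $r_p$. From now on $K$ is an algebraically closed field of characteristic $p$, and $K[\varepsilon]$ is the ring of dual numbers, with $\varepsilon^2=0$. If $p=2$, the Hessian matrix $H$ of a polynomial is symmetric with zero diagonal. It is therefore alternating: ${}^tvHv=0$ for all $v$, and $H$ is singular if its size is odd.

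\section{The discriminant of a finite set of points}\label{sec:points}

\begin{prop}\label{prop:points}
In case {\rm(I)} we have $r_p=1$ for $p\neq2$, and $r_2=2$.
\end{prop}

\begin{proof}
Write $\Jac:=(\partial_j\tilde f_i)_{i,j\leq m}$, so that $\tilde J_n=\det\Jac$.

\emph{Lower bound.} Let $p=2$, let $f$ be admissible over $K$, and let $\xi\in K^m$ be a common zero of the $\tilde g_i$. Choose $v\neq0$ with $\Jac(\xi)v=0$, and let $H_i$ be the Hessian matrix of $\tilde f_i$ at $\xi$. Then $\tilde f_i(\xi+\varepsilon v)=0$ for all $i$, and
$$\Jac(\xi+\varepsilon v)\,v=\varepsilon\,({}^tvH_iv)_{i\leq m}=0.$$
Since $v$ has an invertible coordinate, $\det\Jac(\xi+\varepsilon v)=0$. So $x\mapsto\xi+\varepsilon v$ maps $K[x]/(\tilde g_1,\ldots,\tilde g_n)$ onto $K[\varepsilon]$, and $\ell(f)\geq2$.

\emph{Upper bound.} Choose monic polynomials $\varphi_1,\ldots,\varphi_m$ in one variable, of degrees $d_1-1,d_2,\ldots,d_m$, each having simple roots and vanishing at $0$. Let $G\subset K^{m-1}$ be the finite set defined by $\varphi_i(X_i)=0$ for $2\leq i\leq m$. As $K$ is infinite, there is a linear form $\lambda(X_2,\ldots,X_m)$ such that $\varphi_1(\lambda(a))\neq0$ for all $a\in G\setminus\{0\}$. (For $m=1$, take $G=\{0\}$ and $\lambda=0$.) Put
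$$\tilde f_1:=(X_1-\lambda)\varphi_1(X_1),\qquad \tilde f_i:=\varphi_i(X_i)\quad(2\leq i\leq m).$$
The forms $\bar f_1=(X_1-\lambda)X_1^{d_1-1}$ and $\bar f_i=X_i^{d_i}$ have no common zero other than $0$, so $\rho(f)\neq0$ by (R1). The matrix $\Jac$ is triangular, and the $\varphi_i'(X_i)$, $i\geq2$, do not vanish on $G$. Hence
$$K[x]/(\tilde g_1,\ldots,\tilde g_n)\simeq\prod_{a\in G}K[X_1]/(\psi_a,\psi_a'),\qquad \psi_a:=(X_1-\lambda(a))\varphi_1(X_1).$$
For $a\neq0$ the roots of $\psi_a$ are simple. The only multiple root of $\psi_0$ is the double root $0$. So the product is $K[X_1]/(X_1^2,2X_1)$, which has dimension $1$ if $p\neq2$ and dimension $2$ if $p=2$.
\end{proof}

Reordering the forms preserves $\pp$ and changes at most the sign of $D$. Propositions \ref{prop:base} and \ref{prop:points} therefore prove the following.

\begin{thm}\label{thm:points}
Let $f_1,\ldots,f_{n-1}$ be generic forms of positive degrees in $n\geq2$ variables over a ring $k$, not all linear.
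\begin{itemize}
\item[\rm(i)] If $2$ is a nonzero divisor in $k$, then $\Disc(f_1,\ldots,f_{n-1})$ generates $\pp$. It is a prime polynomial if in addition $k$ is a domain.
\item[\rm(ii)] If $k$ is a domain of characteristic $2$, then $\Disc(f_1,\ldots,f_{n-1})=P^2$ for a prime generator $P$ of $\pp$.
\end{itemize}
\end{thm}

\begin{rem}
The case of linear forms has to be left out, here and in \cite[Theorems 3.23 and 3.24]{BJ}. The discriminant is then $1$ by convention, whereas $\pp$ is a proper ideal, as the specialization $f=0$ shows.
\end{rem}

\section{The discriminant of a hypersurface}\label{sec:hyp}

\begin{prop}\label{prop:hyp}
In case {\rm(II)} we have $r_p=2$ if $p=2$ and $n$ is even, and $r_p=1$ otherwise.
\end{prop}

\begin{proof}
Let $e\in\{1,2\}$ be the claimed value, and write $I:=(\tilde f,\partial_1\tilde f,\ldots,\partial_m\tilde f)\subset K[x]$ for a form $f$ over $K$.

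\emph{Lower bound.} Let $p=2$, let $m$ be odd, let $f$ be admissible, and let $\xi$ be a zero of $I$. The Hessian matrix of $\tilde f$ at $\xi$ is alternating of odd size, so it kills a vector $v\neq0$. Then $\tilde f$ and its partial derivatives vanish at $\xi+\varepsilon v$. So $K[x]/I$ maps onto $K[\varepsilon]$, and $\ell(f)\geq2$.

\emph{Upper bound.} Put $\nn:=(X_1,\ldots,X_m)$, and let $W$ be the vector space of forms $f$ of degree $d$ over $K$ with $\tilde f\in\nn^2$. For $f\in W$ the origin is a zero of $I$; let $\Oc$ be the local ring of $K[x]/I$ there. It suffices to show that each of the following holds on a dense open subset of $W$:
\begin{itemize}
\item[(a)] $\rho(f)\neq0$;
\item[(b)] $\dim_K\Oc\leq e$;
\item[(c)] the origin is the only zero of $I$.
\end{itemize}

For (a), the form $\bar f$ is arbitrary as $f$ runs over $W$, and $\rho\neq0$ by Proposition \ref{prop:R}.

For (b), take first
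$$\tilde f=\begin{cases}X_1X_2+\cdots+X_{m-1}X_m & \text{if $m$ is even,}\\ X_1X_2+\cdots+X_{m-2}X_{m-1}+X_m^2 & \text{if $m$ is odd.}\end{cases}$$
Then $I=\nn$ if $e=1$, and $I=(X_1,\ldots,X_{m-1},X_m^2)$ if $e=2$. The dimension of $\Oc/\nn^3\Oc=K[x]/(I+\nn^3)$ is the corank of a matrix depending linearly on $f$, and it equals $e$ in this example. So it is at most $e$ on a dense open subset of $W$. There, $e\leq2$ forces $\nn^2\Oc=\nn^3\Oc$. Hence $\nn^2\Oc=0$ by Nakayama's lemma, and $\dim_K\Oc\leq e$.

For (c), if $d=2$ the zero set of $I$ is a cone, so (b) implies (c). Let $d\geq3$ and $\eta\in K^m\setminus\{0\}$. The $m+1$ linear conditions
$$\tilde f(\eta)=\partial_1\tilde f(\eta)=\cdots=\partial_m\tilde f(\eta)=0$$
are independent on $W$. Indeed, after a linear change of coordinates $\eta=(1,0,\ldots,0)$, and their matrix on the monomials $X_1^2,X_1^3,X_1^2X_2,\ldots,X_1^2X_m$ is block diagonal, with blocks $\left(\begin{smallmatrix}1&1\\2&3\end{smallmatrix}\right)$ and an identity matrix. The pairs $(f,\eta)$ satisfying these conditions thus form a variety of dimension $\dim W-(m+1)+m<\dim W$. Its image in $W$ lies in a proper closed subset.
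\end{proof}

\begin{thm}\label{thm:hyp}
Let $f$ be the generic form of degree $d\geq2$ in $n\geq1$ variables over a ring $k$.
\begin{itemize}
\item[\rm(i)] If $n$ is odd or $2$ is a nonzero divisor in $k$, then $\Disc(f)$ generates $\pp$. It is a prime polynomial if in addition $k$ is a domain.
\item[\rm(ii)] If $n$ is even and $k$ is a domain of characteristic $2$, then $\Disc(f)=P^2$ for a prime generator $P$ of $\pp$.
\end{itemize}
\end{thm}

\begin{proof}
For $n=1$ we have $f=UX_1^d$, $\Disc(f)=U$ and $\pp=(U)$. For $n\geq2$, combine Propositions \ref{prop:base} and \ref{prop:hyp}.
\end{proof}

\end{document}
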